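\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{\mathfrak V}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{On finite groups of bounded Engel depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Engel depth of a finite group is the least $r$ such that the group satisfies a law $[x,{}_ry]=[x,{}_sy]$ for some $s>r$. We prove that the Fitting height of a finite soluble group is bounded in terms of its Engel depth. Using the classification, we prove the same for the order of a non-abelian finite simple group. This answers both parts of Brandl's Problem~11.16 in the Kourovka Notebook. The answers were known for $r\le 2$ and $r\le 3$, respectively.
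\end{abstract}

\maketitle

\section{Introduction}

The Engel commutators of group elements $x,y$ are defined by $[x,{}_0y]=x$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. In a finite group $G$ this sequence eventually runs round a cycle of the mapping $u\mapsto[u,y]$. The union of all cycles of this mapping is the (minimal) \emph{left Engel sink} $\mathscr L(y)$. The \emph{Engel depth} of $G$ is the least $r\ge0$ such that $[x,{}_ry]\in\mathscr L(y)$ for all $x,y\in G$. Equivalently, it is the least $r$ such that $G$ satisfies a law
$$
[x,{}_ry]=[x,{}_sy]\qquad\text{for some }s>r.
$$
Let $\V_r$ be the class of finite groups of Engel depth at most $r$. The number $s$ depends on the group and is not restricted, and neither are the sizes of the sinks. For example, $\V_2$ contains all the Frobenius groups $C_p\rtimes C_n$.

Gupta \cite{gup} proved that the groups in $\V_1$ are abelian. The groups in $\V_2$ are soluble, and Brandl \cite{bra} showed that their quotients by the Fitting subgroup are supersoluble. Brandl and Nikolova \cite{bra-nik} proved that a simple group $PSL_2(q)$ belongs to $\V_3$ exactly when $q=4,5,8$. In 1990 Brandl asked the following questions \cite[Problem~11.16]{kou}.
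\begin{itemize}
\item[(a)] Is the Fitting height of soluble groups in $\V_r$ bounded by a function of $r$?
\item[(b)] Does $\V_r$ contain only finitely many non-abelian simple groups?
\end{itemize}
To our knowledge, the answer to (a) was known only for $r\le2$, and the answer to (b) only for $r\le3$. In this paper both questions are answered in the affirmative for every $r$.

We begin with simple groups.

\begin{theorem}\label{t-simple}
The order of a non-abelian finite simple group is bounded above in terms of its Engel depth.
\end{theorem}

The main cases are $PSL_2(q)$ and the Suzuki groups, to which the other groups are reduced by the classification. The result for soluble groups does not depend on the classification.

\begin{theorem}\label{t-sol}
The Fitting height of a finite soluble group is bounded above in terms of its Engel depth.
\end{theorem}

The bound given by the proof is very large, and we do not attempt to optimize it. The two theorems together restrict the structure of an arbitrary group in $\V_r$.

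\begin{corollary}\label{c-gen}
The generalized Fitting height of a finite group and the orders of its non-abelian composition factors are bounded above in terms of its Engel depth.
\end{corollary}

Our proofs are related to two arguments in a recent paper of Khukhro and Shumyatsky \cite{khu-shu26}, where the order of a group $G=[G,g]$ is bounded in terms of the size of an Engel sink of $g$. The first \cite[Lemmas~3.1 and~3.4]{khu-shu26} shows that if $y$ lies in a unique Sylow subgroup, then a sequence $[x,{}_ny]$ that begins outside the normalizer of this subgroup never enters it. We take instead an element $y$ lying in two opposite Borel subgroups. Entry then becomes possible, and we show that it can be postponed for an arbitrarily long time. The second argument \cite[Lemma~4.2]{khu-shu26} shows that if $c$ permutes direct factors, then one coordinate of $[c,{}_{n+1}g]$ can be made equal to a prescribed commutator $[x,{}_ny]$. The passage from $n+1$ to $n$ produces sections of smaller depth, and this makes induction on $r$ possible.

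Other earlier work on these sequences concerns the cycles rather than the time taken to reach them. Gupta and Heineken \cite{gup-hei} studied the influence of the period $s-r$. Finite groups in which all sinks have bounded size are close to nilpotent \cite{khu-shu18}. Algebraic geometry over finite fields was applied to iterated word maps by Borisov and Sapir \cite{bor-sap} and, for Suzuki groups in particular, by Bandman et al.\ \cite{ban}.

In \S\,\ref{s-prel} we fix notation and derive the two consequences of bounded depth that drive the induction. Theorem~\ref{t-simple} is proved in \S\,\ref{s-simple} with the help of theorems of Lang--Weil \cite{lan-wei} and Hrushovski (see Varshavsky \cite{var}). In \S\,\ref{s-red} we reduce Theorem~\ref{t-sol} to groups with abelian Sylow subgroups, using the Hall--Higman theorems \cite{hal-hig} and a theorem of Burns and Medvedev \cite{bur-med}. The proof is completed in \S\,\ref{s-sol}.

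\section{Preliminaries}\label{s-prel}

Apart from the algebraic groups in \S\,\ref{s-simple}, all groups are finite. We write $[a,b]=a^{-1}b^{-1}ab$, and $\gamma_\infty(G)$ is the nilpotent residual of $G$. A quantity is \emph{$r$-bounded} if it has an upper bound depending only on $r$.

\subsection*{\bf Fitting height.}
The Fitting height of a soluble group $G$ is denoted by $h(G)$. It is subadditive in extensions, and the height of a product of normal subgroups is the maximum of their heights.

\begin{lemma}\label{l-chain}
Let $A_1,\dots,A_k$ be nontrivial subgroups of a soluble group $G$ such that $A_{i+1}=[A_{i+1},A_i]$ for $i<k$. Then $h(G)\ge k$.
\end{lemma}

\begin{proof}
If $A_i\le D\trianglelefteq G$, then $A_{i+1}\le D$, and hence $A_{i+1}\le\gamma_\infty(D)$.
\end{proof}

When a group $X$ acts on a soluble group $R$, we put $h_R(B)=h([R,B])$ for $B\le X$. The next lemma will often be used without reference.

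\begin{lemma}\label{l-strength}
Let $X$ act on a soluble group $R$, and let $B\le X$.
\begin{itemize}
\item[\rm (a)] If $B$ is generated by conjugates of its subgroups $B_1,\dots,B_k$, then $h_R(B)=\max_i h_R(B_i)$.
\item[\rm (b)] If $C\trianglelefteq X$ and $C\le B$, then $X/C$ acts on $\bar R=R/[R,C]$, and $h_{\bar R}(B/C)\ge h_R(B)-h_R(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the group $[R,B]$ is a product of normal subgroups of $R$ conjugate to the $[R,B_i]$. Part (b) follows from subadditivity.
\end{proof}

\subsection*{\bf Engel depth.}
The class $\V_r$ is closed under taking sections. Its nilpotent members are $r$-Engel groups, and $\V_0$ contains only the trivial group. The following lemma adapts the calculation in \cite[Lemma~4.2]{khu-shu26} to arbitrary normal subgroups.

\begin{lemma}\label{l-shift}
Let $G\in\V_r$, where $r\ge1$, let $K\trianglelefteq N\trianglelefteq G$, and let $c\in G$. Then
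$$
(K^c\cap K^{c^{-1}})K/K\in\V_{r-1}.
$$
In particular, if $B\wr C_p\in\V_r$, then $B\in\V_{r-1}$.
\end{lemma}

\begin{proof}
Let $x,y\in K^c\cap K^{c^{-1}}$. Put $g=(yx^{-1})^{c^{-1}}y\in N$. Both $(yx^{-1})^{c^{-1}}$ and $y^c$ belong to $K$. Hence $g\equiv y$ and $g^c\equiv yx^{-1}$ modulo $K$, so that $[c,g]=(g^c)^{-1}g\equiv x$. It follows that $[c,{}_{n+1}g]\equiv[x,{}_ny]$ for all $n\ge0$. The law of $G$ now gives $[x,{}_{r-1}y]\equiv[x,{}_{s-1}y]$.

For the last assertion, let $N$ be the base group, $K$ the kernel of its projection onto one coordinate, and $c$ a generator of $C_p$.
\end{proof}

As a consequence, a subnormal subgroup of defect two is nearly normal, as measured by Fitting height.

\begin{lemma}\label{l-core}
Let $r\ge1$, and suppose that all soluble groups in $\V_{r-1}$ have Fitting height at most $m$. Let $G\in\V_r$ be soluble, let $K\trianglelefteq N\trianglelefteq G$, and put $K_G=\bigcap_{g\in G}K^g$. Then $h(K/K_G)\le2m+3$.
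\end{lemma}

\begin{proof}
We may assume that $K_G=1$. Suppose that $h(K)\ge t=2m+4$, and put $C_t=1$. The centralizers of the chief factors of a group intersect in its Fitting subgroup. So for $i=t-1,\dots,1$ in turn we can choose a chief factor $X_i/Y_i$ of $N$, with $C_{i+1}\le Y_i$, whose centralizer $C_i=C_N(X_i/Y_i)$ satisfies $h(KC_i/C_i)\ge i$.

If $B_1,\dots,B_k$ are normal subgroups of $N$ not contained in $C_i$, then
\begin{equation}\label{e-cover}
[X_i,B_1,\dots,B_k]Y_i=X_i.
\end{equation}
Consequently, neither $B_1\cap\dots\cap B_k$ nor $\gamma_\infty(B_1)$ is contained in $C_{i+1}$.

We claim that if $M\trianglelefteq N$ and $M\le C_{i+m+1}$, then $M^c\le C_i$ for more than half of the elements $c\in G$. This inclusion holds for $c=1$, so it suffices to show that it holds for at least one element of each pair $c,c^{-1}$. If it fails for both, then $B=M^c\cap M^{c^{-1}}$ is not contained in $C_{i+1}$. Taking the nilpotent residual of $B$ repeatedly, $m$ times, we get a subgroup not contained in $C_{i+m+1}$. Thus $h(BM/M)>m$, which contradicts Lemma~\ref{l-shift}.

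Since $K_G=1$, equation \eqref{e-cover} shows that some conjugate of $K$ lies in $C_{2m+3}$. By the claim, $K^x\le C_{m+2}$ for more than half of the elements $x\in G$. The claim applied to $M=C_{m+2}$ shows that $C_{m+2}\le C_1^x$ for more than half of the elements $x\in G$. Some $x$ has both properties, and then $K\le C_1$. This contradicts $h(KC_1/C_1)\ge1$.
\end{proof}

\subsection*{\bf Coprime action.}
Let $H$ act on $R$, where $(|H|,|R|)=1$. We use freely that $[[R,H],H]=[R,H]$, that fixed points in quotients are images of fixed points, and that $R=[R,H]\times C_R(H)$ if $R$ is abelian. If both groups are abelian, then $H/C_H(R)$ has a regular orbit on $R$. If $R$ is an abelian $p$-group, then it is a direct product of indecomposable $H$-invariant subgroups. Such a subgroup $P$ is homocyclic, $P/\Phi(P)$ is irreducible, and every proper $H$-invariant subgroup of $P$ lies in $\Phi(P)$; see \cite[Ch.~VIII, \S\,5]{hup-bla}.

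Note also that if $Q=[Q,A]$, then $Q$ acts trivially in every action of $QA$ in which $A$ does. For example, if $A$ centralizes $Q'$, then $Q'\le Z(Q)$.

A group has a \emph{Sylow tower} if it can be written as $S_1\cdots S_t$, where the $S_i$ are Sylow subgroups for distinct primes and $S_i$ normalizes $S_j$ for $i<j$. This property passes to sections. The $S_i$ can be chosen invariant under a given coprime group of automorphisms.

Absolutely irreducible representations in coprime characteristic are identified with complex ones. Standard facts about characters are taken from \cite{isa}.

\section{Simple groups}\label{s-simple}

We shall use two results on points of varieties. By the Lang--Weil theorem \cite{lan-wei}, an absolutely irreducible curve over $\F_q$ has at least $q-C\sqrt q$ rational points, where $C$ depends only on its degree and the dimension of the ambient space. The second result is a special case of Hrushovski's theorem.

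\begin{theorem}[{see \cite[Theorem~0.1]{var}}]\label{t-hru}
Let $\mathbf X$ be an irreducible variety over $\overline\F_p$ defined over $\F_p$, with Frobenius morphism $\mathrm{Fr}$, and let $\sigma\colon\mathbf X\to\mathbf X$ be a dominant morphism. Then for every sufficiently large $n$ there is $\xi\in\mathbf X$ such that $\sigma(\xi)=\mathrm{Fr}^n(\xi)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-simple}]
Fix $r\ge1$. We must show that $\V_r$ contains only finitely many non-abelian simple groups. To treat $PSL_2(q)$ and $Sz(q)$ together, let $\mathbf G$ be one of the following algebraic groups over $\overline\F_p$, with its split $\F_p$-structure:
\begin{itemize}
\item[(I)] the group $SL_2$, for any $p$;
\item[(II)] the adjoint group of type $B_2$, for $p=2$.
\end{itemize}
Let $\mathbf B=\mathbf T\mathbf U$ and $\mathbf T\mathbf U^-$ be the standard opposite Borel subgroups, and let $w$ represent the longest element of the Weyl group. In case (II), let $\sigma$ be the special endomorphism of $\mathbf G$ preserving $\mathbf T,\mathbf U,\mathbf U^-$. Then $\sigma^2=\mathrm{Fr}$, and the fixed-point group of $\sigma^{2n-1}$ is $Sz(2^{2n-1})$; see \cite[Chs.~1, 2]{gls}.

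\begin{lemma}\label{l-entry}
Let $G$ be a finite subgroup of $\mathbf G$ containing elements $x$ and $y$ such that $y\in\mathbf T$ and $[x,{}_ry]\in w\mathbf B$. Then $G/(G\cap Z(\mathbf G))\notin\V_r$.
\end{lemma}

\begin{proof}
The element $u=[x,{}_ry]$ is outside $\mathbf B$. But $y^u\in\mathbf B$, so $[u,y]=(y^u)^{-1}y\in\mathbf B$, and all later Engel commutators also belong to $\mathbf B$. Since $Z(\mathbf G)\le\mathbf B$, none of them is congruent to $u$ modulo $Z(\mathbf G)$.
\end{proof}

To find such pairs we let $y$ degenerate. Embed $\mathbf T$ as an open subset of an affine space $\mathbf A$ as follows. In case (I), send $\operatorname{diag}(\lambda^{-1},\lambda)$ to $\lambda\in\mathbb A^1$. In case (II), send $y$ to $(\alpha(y)^{-1},\beta(y)^{-1})\in\mathbb A^2$, where $\alpha$ and $\beta$ are the long and short simple roots. For $y\in\mathbf T$ put
$$
f_y(b)=y^{-1}by\quad(b\in\mathbf U),\qquad f_y(a)=yay^{-1}\quad(a\in\mathbf U^-).
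$$
These mappings multiply the root coordinates by nonconstant monomials in the coordinates of $y$. They therefore extend to morphisms $\mathbf A\times\mathbf U\to\mathbf U$ and $\mathbf A\times\mathbf U^-\to\mathbf U^-$, and $f_0$ is identically $1$. In case (II), the map $\sigma$ extends from $\mathbf T$ to $\mathbf A$ by $(\lambda_1,\lambda_2)\mapsto(\lambda_2^2,\lambda_1)$. The identity $\sigma(f_y(v))=f_{\sigma(y)}(\sigma(v))$ then holds for all $y\in\mathbf A$, by density. Define
$$
E_y(a,b)=b^{-1}f_y(a)^{-1}a\,f_y(b)\qquad(y\in\mathbf A,\ a\in\mathbf U^-,\ b\in\mathbf U).
$$
Then $E_0(a,b)=b^{-1}a$, while $E_y(a,b)=[f_y(a)b,\,y]$ for $y\in\mathbf T$.

Let $G_0=SL_2(p)$ in case (I) and $G_0=Sz(2)$ in case (II). Choose $1\ne a_0\in G_0\cap\mathbf U^-$. By the Bruhat decomposition of the rank one group $G_0$, there is $b_0\in G_0\cap\mathbf U$ such that $b_0^{-1}a_0\in w\mathbf B$. Let $\mathbf X$ be the variety of tuples
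$$
\bigl(y,(t_i,a_i,b_i)_{i=1}^r\bigr)\in\mathbf A\times(\mathbf T\times\mathbf U^-\times\mathbf U)^r
$$
satisfying the equations
\begin{equation}\label{e-X}
\begin{aligned}
t_i^{-1}E_y(a_i,b_i)&=f_y(a_{i+1})b_{i+1}\qquad(1\le i<r),\\
t_r^{-1}E_y(a_r,b_r)&=b_0^{-1}a_0 .
\end{aligned}
\end{equation}
Suppose that such a tuple has $y\in\mathbf T$, and put $x_i=f_y(a_i)b_i$. Then $[x_i,y]=t_ix_{i+1}$ for $i<r$. Since $[tx,y]=[x,y]$ for $t\in\mathbf T$, we obtain
\begin{equation}\label{e-late}
[x_1,{}_ry]=t_rb_0^{-1}a_0\in w\mathbf B.
\end{equation}

\begin{lemma}\label{l-etale}
The variety $\mathbf X$ has exactly one point $o$ with $y=0$. Its group coordinates belong to $G_0$, and the projection $\mathbf X\to\mathbf A$ is \'etale at $o$.
\end{lemma}

\begin{proof}
For $y=0$ the equations \eqref{e-X} become
$$
t_i^{-1}b_i^{-1}a_i=b_{i+1}\quad(i<r),\qquad t_r^{-1}b_r^{-1}a_r=b_0^{-1}a_0.
$$
The map $(t,a,b)\mapsto t^{-1}b^{-1}a$ is an isomorphism of $\mathbf T\times\mathbf U^-\times\mathbf U$ onto an open subset of $\mathbf G$, the big cell. Solving the equations from the last to the first, we find the unique solution: all $t_i=1$, $(a_r,b_r)=(a_0,b_0)$, and $(a_i,b_i)=(1,b_{i+1}^{-1})$ for $i<r$. For the same reason, the Jacobian matrix of \eqref{e-X} at $o$ with respect to the variables $(t_i,a_i,b_i)$ is block triangular with invertible diagonal blocks.
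\end{proof}

Thus $o$ lies on a unique irreducible component $\mathbf X_0$ of $\mathbf X$. This component has dimension $\dim\mathbf A$ and dominates $\mathbf A$. It is defined over $\F_p$, because $o$ is rational over $\F_p$.

\begin{lemma}\label{l-rankone}
If $PSL_2(q)$ or $Sz(q)$ belongs to $\V_r$, then $q$ is $r$-bounded.
\end{lemma}

\begin{proof}
In case (I), the number and degrees of the equations defining $\mathbf X$ are $r$-bounded, independently of $p$. By B\'ezout's theorem the curve $\mathbf X_0$ has $r$-bounded degree. So for all $q$ greater than some $r$-bounded number it has an $\F_q$-point other than $o$. At this point $y\in\mathbf T$ and $x_1,y\in SL_2(q)$. By \eqref{e-late} and Lemma~\ref{l-entry}, $PSL_2(q)\notin\V_r$.

In case (II), the map $\sigma$, acting on each coordinate, preserves $\mathbf X$ and fixes $o$. It is a homeomorphism of $\mathbf X$, since $\sigma^2=\mathrm{Fr}$. Hence it maps $\mathbf X_0$ onto itself, and it does the same to the nonempty open subset $\mathbf X_1\subseteq\mathbf X_0$ where $y\in\mathbf T$. By Theorem~\ref{t-hru}, for all large $n$ there is $\xi\in\mathbf X_1$ with $\sigma(\xi)=\sigma^{2n}(\xi)$. As $\sigma$ is injective, $\xi$ is fixed by $\sigma^{2n-1}$. The corresponding elements $x_1,y$ belong to $Sz(2^{2n-1})$, and Lemma~\ref{l-entry} applies again.
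\end{proof}

We now use the classification. The $2$-group $C_2\wr C_{2^k}$ is not $r$-Engel if $2^k>r$, and it embeds in every alternating group of sufficiently large degree. So the alternating groups in $\V_r$ have $r$-bounded degree. The Weyl group of a group of Lie type of rank $d>8$ involves the alternating group of degree $d$, so the Lie rank is also $r$-bounded. Finally, every simple group of Lie type over $\F_q$ other than $Sz(q)$ has a section $PSL_2(q)$, with the usual convention on $q$ for twisted groups \cite{gls}. Hence $q$ is $r$-bounded by Lemma~\ref{l-rankone}. Only finitely many groups remain.
\end{proof}

\section{Soluble groups: reduction to abelian Sylow subgroups}\label{s-red}

The purpose of this section is to prove the following.

\begin{proposition}\label{p-red}
Suppose that the soluble groups in $\V_r$ have unbounded Fitting height. Then the same is true of the groups of odd order in $\V_r$ that have a Sylow tower and abelian Sylow subgroups.
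\end{proposition}

\begin{proof}
We first dispose of the small primes.

\begin{lemma}\label{l-plength}
The $p$-length of a soluble group $G\in\V_r$ is $r$-bounded, and it is at most $1$ if $p>r+1$.
\end{lemma}

\begin{proof}
The group $\bar G=G/O_{p',p}(G)$ acts faithfully on the Frattini quotient of $O_{p',p}(G)/O_{p'}(G)$, and $O_p(\bar G)=1$. The Sylow $p$-subgroups of $G$ are $r$-Engel, so every $p$-element $g\in\bar G$ satisfies $(g-1)^r=0$ in this action. In particular, $g^{p^r}=1$. A soluble group whose Sylow $p$-subgroups have exponent $p^e$ has $p$-length at most $2e$, by \cite{hal-hig} for odd $p$ and by \cite{bry} for $p=2$. This proves the first assertion. By \cite[Theorem~B]{hal-hig}, the minimal polynomial of an element of order $p$ in $\bar G$ has degree at least $p-1$. So there are no such elements if $p>r+1$.
\end{proof}

Burns and Medvedev \cite{bur-med} proved that a finite $r$-Engel group is an extension of a nilpotent group of $r$-bounded class by a group of $r$-bounded exponent. Hence there are $p_0\ge r+2$ and $d\ge1$, depending only on $r$, such that for $p>p_0$ all $p$-groups in $\V_r$ have derived length at most $d$. Let $\mathfrak C$ be the class of groups in $\V_r$ that have a Sylow tower and whose order has only prime divisors greater than $p_0$.

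\begin{lemma}\label{l-tower}
The groups in $\mathfrak C$ have unbounded Fitting height.
\end{lemma}

\begin{proof}
If a soluble group $G$ has $p$-length $l$ and a Hall $p'$-subgroup $H$, then the upper $p$-series gives $h(G)\le(l+1)h(H)+l$. By Lemma~\ref{l-plength} we can therefore remove the primes up to $p_0$, one at a time, and retain unbounded Fitting height. In the resulting groups all $p$-lengths are at most $1$.

We show by induction on $h=h(G)$ that such a group $G$ has a subgroup of Fitting height $h$ with a Sylow tower. We may assume that $h\ge2$. There is a primitive quotient $V\rtimes X$ of $G$ of height $h$, where $V$ is a $p$-group and $h(X)=h-1$. As the $p$-length is $1$, the group $X$ is a $p'$-group. By induction $X$ has a subgroup $X_1$ of height $h-1$ with a Sylow tower. Then $VX_1$ has height $h$ and a Sylow tower. A minimal subgroup of $G$ mapping onto $VX_1$ is a Frattini extension of $VX_1$. It has a Sylow tower, because the groups with a Sylow tower for a fixed ordering of the primes form a saturated formation.
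\end{proof}

We shall build the required groups from the top, one Sylow subgroup at a time. In the rest of this section, the factors of each semidirect product have pairwise coprime orders.

\begin{lemma}\label{l-class2}
Let $R\rtimes H\in\mathfrak C$ and $A\trianglelefteq H$. If $h_R(A)>dn$, where $n\ge1$, then $RH$ has a section $R_1\rtimes(Q\rtimes H)$ such that $Q$ has prime-power order and
$$
Q=[Q,A],\qquad[Q',A]=1,\qquad h_{R_1}(Q)\ge n.
$$
\end{lemma}

\begin{proof}
Let $R=S_1\cdots S_t$ be an $H$-invariant Sylow tower. The group $[R,A]$ is the product of the normal closures in $R$ of the subgroups $[S_i,A]$. Choose $i$ such that the normal closure of $Q_0=[S_i,A]$ has height greater than $dn$, and put $T=S_{i+1}\cdots S_t$. This normal closure is $Q^*[T,Q^*]$, where $Q^*\le S_i$ is the normal closure of $Q_0$ in $S_1\cdots S_i$. Hence $h_T(Q_0)=h_T(Q^*)\ge dn$.

Define $Q_{j+1}=[Q_j',A]$. Since $Q_d=1$, there is $j$ such that $h_T(Q_j)-h_T(Q_{j+1})\ge n$. Let $C$ be the normal closure of $Q_{j+1}$ in $Q_j$. By Lemma~\ref{l-strength}, the groups $Q=Q_j/C$ and $R_1=T/[T,C]$ have the required properties.
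\end{proof}

The next lemma lets us pass from class two to abelian subgroups. The congruence \eqref{e-psi} in its proof is due to Isaacs \cite{isa73}; we include a short derivation.

\begin{lemma}\label{l-isotropic}
Let $Y\rtimes(Q\rtimes H)$ have odd order, where $Q$ and $Y$ have prime-power orders, and let $A\trianglelefteq H$. Suppose that
$$
Q=[Q,A],\qquad[Q',A]=1,\qquad Y=[Y,Q'],\qquad[Y',Q]=1.
$$
Then $Y$ is generated by $Q$-conjugates of abelian $H$-invariant subgroups $B$ satisfying $B=[B,A]$.
\end{lemma}

\begin{proof}
Both $Q$ and $Y$ have class at most two. Let $M=Y/Y'$ have exponent $p^k$. Let $\Gamma$ be the ring of $H$-fixed elements of the group ring $(\mathbb Z/p^k)Q$, and let $*$ be the involution induced by inversion in $Q$. Commutation defines a $Q$-invariant pairing $\langle\ ,\ \rangle\colon M\times M\to Y'$, so that
$$
\langle ua,va\rangle=\langle uaa^*,v\rangle\qquad(u,v\in M,\ a\in\Gamma).
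$$
If $aa^*=0$, then the inverse image $Y_a$ of $Ma$ in $Y$ is therefore abelian and $H$-invariant, and $B=[Y_a,A]$ is a subgroup of the required kind. Suppose that the $Q$-conjugates of all these subgroups do not generate $Y$. Then $M$ has an irreducible $\F_pQH$-quotient $W$ such that $[Wa,A]=0$ whenever $aa^*=0$.

To reach a contradiction, it suffices to find an idempotent $\varepsilon$ of $\bar\Gamma=\Gamma/p\Gamma=(\F_pQ)^H$ such that
\begin{equation}\label{e-eps}
\varepsilon\varepsilon^*=0,\qquad[W\varepsilon,A]\ne0.
\end{equation}
Indeed, lift $\varepsilon$ to an idempotent $e\in\Gamma$. Suppose that $a\in e\Gamma$, that $a\equiv e\pmod p$, and that $z=aa^*\in p^j\Gamma$ with $j\ge1$. Then $z=z^*=ez=ze^*$, so that $az\equiv za^*\equiv z\pmod{p^{j+1}}$. Hence $a-z/2$ has the same properties with $j+1$ in place of $j$. Starting from $a=e$, we arrive at a lift $a$ of $\varepsilon$ with $aa^*=0$.

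Put $\K=\overline\F_p$, and let $\theta$ be an irreducible constituent of the $Q$-module $W\otimes\K$. It is nonlinear, since $W=[W,Q']$. Let $I$ be the stabilizer of $\theta$ in $H$, let $\hat\theta$ be the canonical extension of $\theta$ to $QI$, and put $\Psi=\hat\theta_I$. This character is rational-valued \cite[Ch.~13]{isa}.

The group $E=Q/Z(\theta)$ is abelian of order $\theta(1)^2$, and the matrices representing a transversal of $Z(\theta)$ form a basis of the full matrix algebra. An element $g\in I$ permutes the lines spanned by these matrices as it permutes $E$. It acts trivially on each line that it fixes, because a fixed coset contains a fixed element. Thus $\Psi^2$ is the permutation character of $I$ on $E$.

As all orders are odd, the nontrivial $I$-orbits on $E$ are paired by inversion. So $\Psi^2\equiv1_I$ modulo twice the ring of generalized characters. On the other hand, the function $g\mapsto\Psi(g)^2-\Psi(g^2)$ is twice the character of the exterior square, and $\Psi(g^2)=\Psi(g)$ by rationality. Therefore
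\begin{equation}\label{e-psi}
\Psi=1_I+2\Lambda
\end{equation}
for a nonzero character $\Lambda$ of $I$.

The $\theta$-homogeneous component $W_\theta$ of $W\otimes\K$ has the form $\hat\theta\otimes\beta$ for some $I$-module $\beta$. Choose an irreducible constituent $\xi$ of $\Lambda$. If $A\le I$, we require in addition that $A$ acts nontrivially on $\xi\otimes\beta$. This is possible, since otherwise every $g\in A$ acts on $\Lambda$ as a scalar. That scalar is rational by \eqref{e-psi} and has odd order, so it is $1$. Then $\Psi(g)=\Psi(1)$, whence $A$ centralizes $E$, contrary to $Q=[Q,A]$.

The algebra $\bar\Gamma\otimes\K=(\K Q)^H$ is a direct product indexed by the $H$-orbits of irreducible characters of $Q$, and the factor belonging to the orbit of $\theta$ is $\operatorname{End}_I(\Psi)$. In particular, $\bar\Gamma$ is semisimple. The pair $(\theta,\xi)$ determines a simple factor $M_\mu(\K)$ of $\bar\Gamma\otimes\K$, where $\mu\ge2$ is the multiplicity of $\xi$ in $\Psi$. The involution $*$ moves this factor, because $\theta$ and $\bar\theta$ are not $H$-conjugate, the order of $QH$ being odd.

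Let $\Delta\cong M_\mu(\F)$ be the simple factor of $\bar\Gamma$ such that $\Delta\otimes\K$ contains this factor. If $\Delta^*\ne\Delta$, let $\varepsilon$ be the identity element of $\Delta$. If $\Delta^*=\Delta$, then $*$ acts nontrivially on the finite field $\F$, and so it is the adjoint map of a nondegenerate hermitian form on $\F^\mu$. Since $\mu\ge2$, there is a hyperbolic pair $v_1,v_2$. Let $\varepsilon$ be the projection onto $\F v_1$ along $v_2^\perp$. In both cases $\varepsilon\varepsilon^*=0$, and $\varepsilon$ has nonzero image in every simple factor of $\Delta\otimes\K$.

It follows that $W_\theta\varepsilon$ contains a copy of the $I$-module $\xi\otimes\beta$. If $A\le I$, then $A$ acts nontrivially on this copy. If $A\not\le I$, then $A$ moves it to another homogeneous component. This proves \eqref{e-eps}.
\end{proof}

\begin{lemma}\label{l-abelian}
Let $R\rtimes H\in\mathfrak C$ and $A\trianglelefteq H$. If $h_R(A)>d(2d+1)n$, where $n\ge1$, then $RH$ has a section $R^*\rtimes(B\rtimes H)$ such that $B=[B,A]$ is abelian of prime-power order and $h_{R^*}(B)\ge n$.
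\end{lemma}

\begin{proof}
Lemma~\ref{l-class2} gives a section $R_1\rtimes(Q\rtimes H)$ with $h_{R_1}(Q)\ge(2d+1)n$. If $h_{R_1}(Q')\le2dn$, take $B=Q/Q'$ and $R^*=R_1/[R_1,Q']$.

Otherwise apply Lemma~\ref{l-class2} to the normal subgroup $Q'$ of $QH$ acting on $R_1$. We obtain a section $R_2\rtimes(Y\rtimes QH)$ with $Y=[Y,Q']$, $[Y',Q']=1$ and $h_{R_2}(Y)\ge2n$. The subgroup $Y_1=[Y',Q]$ is central in $Y$ and normal in $YQH$. Since $Y_1=[Y_1,Q]$ and $Q=[Q,A]$, it is generated by the $Q$-conjugates of $[Y_1,A]$. So if $h_{R_2}(Y_1)\ge n$, we can take $B=[Y_1,A]$ and $R^*=R_2$.

In the remaining case put $R^*=R_2/[R_2,Y_1]$. Then $h_{R^*}(Y/Y_1)\ge n$, and Lemma~\ref{l-isotropic} applies to $Y/Y_1$. By Lemma~\ref{l-strength}(a), one of the subgroups $B$ that it provides satisfies $h_{R^*}(B)\ge n$.
\end{proof}

We can now prove the proposition. Given $k$, choose $G=S_1\cdots S_t\in\mathfrak C$ of sufficiently large Fitting height. Put $R_i=S_{i+1}\cdots S_t$. The group $G$ is the product of its normal subgroups $S_i[R_i,S_i]$. Hence some $S_i$ has a cyclic subgroup $A_1$ with $h_{R_i}(A_1)\ge h(G)-1$.

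Starting from $H=A=A_1$, apply Lemma~\ref{l-abelian} repeatedly, each time replacing $(H,A,R)$ by $(BH,B,R^*)$. After $k-1$ steps we have a group $A_1\cdots A_k\in\mathfrak C$ with nontrivial abelian Sylow subgroups $A_j$ such that $A_{j+1}=[A_{j+1},A_j]$. Its Fitting height is at least $k$ by Lemma~\ref{l-chain}.
\end{proof}

\section{Soluble groups: completion of the proof}\label{s-sol}

Here we show that unbounded Fitting height would force $\V_r$ to contain wreath products excluded by Lemma~\ref{l-shift}. The chains of subgroups used below are a variant of Turull's towers \cite{tur}.

\begin{proof}[Proof of Theorem~\ref{t-sol}]
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$, and let $m$ bound the Fitting height of soluble groups in $\V_{r-1}$. Suppose that there is no such bound for $\V_r$.

By a \emph{tower} we mean a group $G\in\V_r$ of odd order with a Sylow tower $G=S_1\cdots S_t$ in which all the $S_i$ are abelian. By Proposition~\ref{p-red}, towers have unbounded Fitting height. Write each $S_j$ as a direct product of subgroups that are invariant and indecomposable under $S_1\cdots S_{j-1}$, and call these subgroups \emph{blocks}. A \emph{path} of length $n$ is a sequence of blocks $P_1,\dots,P_n$, taken from Sylow subgroups with increasing indices, such that $P_i$ acts nontrivially on $P_{i+1}$ for $i<n$.

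The blocks that centralize all later Sylow subgroups generate an abelian normal subgroup. Factoring it out reduces the maximum length of a path by one. So this maximum is at least $h(G)$, and towers contain arbitrarily long paths.

For a path $P_1,\dots,P_n$, put $V_i=P_i/\Phi(P_i)$, and let $G_i$ be the product of the $S_j$ up to and including the one containing $P_i$. Since $P_i$ is indecomposable,
\begin{equation}\label{e-frat}
C_{P_i}(P_{i+1})\le\Phi(P_i).
\end{equation}
Suppose that an element $g$ of the product of the Sylow subgroups preceding $P_1$ centralizes $P_{i+1}$. Then $[P_i,g]\le\Phi(P_i)$ by \eqref{e-frat}, so $g$ centralizes $P_i$. Thus a subgroup of this product that is faithful on $P_1$ is faithful on every $V_i$.

We denote by $\hat A$ the group of linear characters of an abelian group $A$. The \emph{weights} of $A$ on a module of coprime characteristic are the elements of $\hat A$ that occur in it over the algebraic closure of the field. The following lemma is of the type introduced by Hall and Higman \cite{hal-hig} and Shult \cite{shu}.

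\begin{lemma}\label{l-coset}
Let an abelian group $A$ act coprimely on a group $R$ that has a Sylow tower and abelian Sylow subgroups. If $\chi$ is an irreducible character of $RA$, then the constituents of $\chi_A$ form a coset of a subgroup of $\hat A$.
\end{lemma}

\begin{proof}
We use induction on the number of prime divisors of $|R|$, the case $R=1$ being clear. Let $\theta$ be a constituent of $\chi_R$, and $A_\theta$ its stabilizer in $A$. Then $\chi$ is induced from an irreducible character $\chi_1$ of $RA_\theta$, and the constituents of $\chi_A$ are all the extensions to $A$ of the constituents of $(\chi_1)_{A_\theta}$. So we may assume that $A_\theta=A$. Then $\chi_R=\theta$, because $A$ is abelian of coprime order.

Write $R=R_1\rtimes S$, where $S$ is an $A$-invariant Sylow subgroup. The character $\theta_{R_1}$ has an $A$-invariant constituent $\varphi$ by \cite[Theorem~13.27]{isa}, and $\varphi$ occurs with multiplicity one because $S$ is abelian. Let $S_0$ be the stabilizer of $\varphi$ in $S$. Then $\chi$ is induced from an extension $\psi$ of $\varphi$ to $R_1S_0A$. A coset of $S_0$ in $S$ fixed by $g\in A$ has a representative in $C_S(g)$. Hence $\chi_A=\psi_A\pi$, where $\pi$ is the permutation character of $A$ on $S/S_0$.

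The constituents of $\psi_A$ form a coset, by induction applied to $\psi_{R_1A}$. The constituents of $\pi$ form a subgroup, since $A/C_A(S/S_0)$ has a regular orbit on $S/S_0$. The result follows.
\end{proof}

Put $l=2m+5$. Bounded depth enters through the next lemma.

\begin{lemma}\label{l-weights}
Let $P_1,\dots,P_n$ be a path in a tower, let $i+l\le j\le n$, and let $A$ be an abelian subgroup of $G_i$. If $\kappa$ is a weight of $A$ on $V_j$ and $\nu\in\hat A$ is trivial on $C_A(P_{i+1})$, then $\kappa\nu$ is also a weight of $A$ on $V_j$.
\end{lemma}

\begin{proof}
Let $R$ be the product of the Sylow subgroups lying strictly between those containing $P_i$ and $P_j$. Then $R$ is normal in $X=G_iR$, and $X$ acts irreducibly on $V_j$. Let $\chi$ be an absolutely irreducible constituent of the $RA$-module $V_j$ that has the weight $\kappa$. By Lemma~\ref{l-coset}, the weights of $\chi$ are all the characters of $A$ that agree with $\kappa$ on a certain subgroup $C$. It suffices to show that $C$ centralizes $P_{i+1}$.

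The group $C$ acts by scalars in the representation $\chi$, so $[R,C]\le K=R\cap\ker\chi$. The core of $K$ in $X$ has nonzero fixed points on $V_j$ and is therefore equal to $C_R(V_j)$. By Lemma~\ref{l-core},
\begin{equation}\label{e-K}
h(K/C_R(V_j))\le2m+3.
\end{equation}

Suppose that $A_1=K\cap P_{i+1}$ is not contained in $\Phi(P_{i+1})$. Define $A_s=[P_{i+s},A_{s-1}]$ for $2\le s\le j-i-1$. These subgroups lie in $K$, and $A_s=[A_s,A_{s-1}]$. By \eqref{e-frat} and induction, each of them is a nontrivial direct factor of $P_{i+s}$, and so is not contained in $\Phi(P_{i+s})$. In particular, $A_{j-i-1}$ acts nontrivially on $V_j$. Lemma~\ref{l-chain} gives $h(K/C_R(V_j))\ge j-i-1\ge2m+4$, contrary to \eqref{e-K}.

Therefore $[P_{i+1},C]\le K\cap P_{i+1}\le\Phi(P_{i+1})$, and $C$ centralizes $P_{i+1}$.
\end{proof}

In particular, by \eqref{e-frat}, the set of weights of $P_i$ on $V_{i+l}$ contains a coset of the subgroup $\hat V_i$ of $\hat P_i$.

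Call a group $H$ \emph{$n$-realized} if some tower has a path $P_1,\dots,P_n$ such that $H$ embeds in the product of the Sylow subgroups preceding $P_1$ and acts faithfully on $P_1$. Such a group belongs to $\V_r$, and its subgroups are also $n$-realized. The trivial group is $n$-realized for every $n$.

\begin{lemma}\label{l-step}
For every $n\ge1$ there is $n'$ with the following property. If $H$ is $n'$-realized, then there is a prime $p$ not dividing $|H|$ such that $U\rtimes H$ is $n$-realized for every faithful irreducible $\F_pH$-module $U$.
\end{lemma}

\begin{proof}
Choose an integer $v_0$ such that $3^{v/3}\ge2(n+1)v^{2\log_3v}$ for all $v\ge v_0$. Put $n'=v_0+(n+2)l$, and let $P_1,\dots,P_{n'}$ be a path realizing $H$. The blocks in the path belong to distinct primes, so $v=|V_i|\ge v_0$ for some $i\le v_0$. As $H$ is faithful on $V_i$, we have $|H|\le v^{\log_3v}$. Hence $w=3^{v/3}$ satisfies $w\ge2(n+1)|H|^2$.

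We first find many copies of $U$. The weights of $P_i$ on $V_{i+l}$ include a coset of $\hat V_i$, so $|V_{i+l}|\ge3^v\ge w$. An element $1\ne g\in H$ fixes at most a third of this coset, and thus moves at least $2v/3$ weights. Since $g$ permutes the weight spaces accordingly, its fixed space in $V_{i+l}$ has codimension at least $v/3$. In other words, $|V_{i+l}:C_{V_{i+l}}(g)|\ge w$.

The weights of $P_{i+l}$ on $V_{i+2l}$ include a coset of $\hat V_{i+l}$. Each $1\ne g\in H$ fixes a proportion at most $1/w$ of this coset. So at least half of its elements have trivial stabilizer in $H$, and they lie in at least $w/(2|H|)\ge(n+1)|H|$ distinct regular orbits. Each such orbit contributes a free $H$-module. Let $P=P_{i+2l}$ be a $p$-group. We conclude that every irreducible $\F_pH$-module occurs in $P/\Phi(P)$ with multiplicity greater than $n|H|$.

Let $U$ be a faithful irreducible $\F_pH$-module. We next choose a subgroup of $P$ that covers a copy of $U$ and has fixed points further along the path. For $s=1,\dots,n$, put $j_s=i+(s+2)l$ and choose a weight $\kappa_s$ of $P$ on $V_{j_s}$. Let
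$$
P_0=\bigcap_{s=1}^n\ \bigcap_{g\in H}(\ker\kappa_s)^g.
$$
The group $P/P_0$ has rank at most $n|H|$. Hence the image of $P_0$ in $P/\Phi(P)$ has codimension at most $n|H|$ and contains a copy of $U$. Decompose $P_0$ into indecomposable $H$-invariant subgroups. The image of each of them in $P/\Phi(P)$ is zero or irreducible, so one of them, say $Q$, has image isomorphic to $U$. For $D=\Phi(Q)$ we then have $Q/D\cong U$ and $Q\cap\Phi(P)=D$. By construction, $C_{V_{j_s}}(Q)\ne0$ for every $s$.

Put $T_s=C_{P_{j_s}}(D)$. This is a direct factor of $P_{j_s}$ mapping onto $C_{V_{j_s}}(D)$. We claim that
\begin{itemize}
\item[(i)] $Q$ acts nontrivially on $T_1$;
\item[(ii)] for $s<n$, every $e\in T_s\setminus\Phi(P_{j_s})$ acts nontrivially on $T_{s+1}$.
\end{itemize}
For (i), the trivial character is a weight of $Q$ on $V_{j_1}$, and $C_Q(P_{i+2l+1})\le D$ by \eqref{e-frat}. By Lemma~\ref{l-weights}, all characters of $Q/D$ are weights on $V_{j_1}$, which gives (i).

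For (ii), consider the abelian group $A=D\times\langle e\rangle\le G_{j_s}$. It has a weight $\kappa$ on $V_{j_{s+1}}$ that is trivial on $D$. The element $e$ acts nontrivially on $P_{j_s+1}$ by \eqref{e-frat}, and its order is coprime to $|D|$. So there is $\nu\in\hat A$ that is trivial on $D\,C_A(P_{j_s+1})$ and has $\nu(e)\ne1$. By Lemma~\ref{l-weights}, both $\kappa$ and $\kappa\nu$ are weights. Both are trivial on $D$, and at least one is nontrivial on $e$. This gives (ii).

Each $T_s$ is normalized by $HQT_1\cdots T_{s-1}$, and $D$ is normal in $HQT_1\cdots T_n$. The quotient by $D$ is a tower in which the Sylow subgroups preceding $T_1$ form the group $U\rtimes H$. By (i), $U$ acts nontrivially on some block $B_1$ of $T_1$. Since $U$ is the unique minimal normal subgroup of $U\rtimes H$, the latter group is faithful on $B_1$. Any block of $T_s$ is a direct factor of $P_{j_s}$, and so has an element outside $\Phi(P_{j_s})$. By (ii) it acts nontrivially on some block of $T_{s+1}$, if $s<n$. Thus $B_1$ begins a path of length $n$.
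\end{proof}

We return to the proof of Theorem~\ref{t-sol}. The trivial group is $n$-realized for arbitrarily large $n$, so we can apply Lemma~\ref{l-step} $m+3$ times in succession, passing to a subgroup between applications if we wish. Recall that a group with a unique minimal normal subgroup has a faithful irreducible module over every field of coprime characteristic.

The first application realizes a group $C_p$ of prime order. The second realizes a Frobenius group $A\rtimes C_p$ with elementary abelian kernel. The third realizes $U\rtimes(A\rtimes C_p)$, where $U$ is a faithful irreducible module over some field $\F_q$. As $A$ has no nonzero fixed points on $U$, the group $C_p$ permutes the weights of $A$ semiregularly, and $U$ is a free $\F_qC_p$-module. Hence the subgroup $B_1\wr C_p$, where $B_1=C_q$, is realized.

Suppose that we have realized $B_k\wr C_p$, where $B_k$ has Fitting height $k$ and a unique minimal normal subgroup. Let $W$ be a faithful irreducible $B_k$-module over the prime field supplied by Lemma~\ref{l-step}. The direct sum $W^p$ of $p$ copies of $W$ is a faithful irreducible module for $B_k\wr C_p$. So the next application realizes
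$$
W^p\rtimes(B_k\wr C_p)=B_{k+1}\wr C_p,\qquad\text{where }B_{k+1}=W\rtimes B_k.
$$
The group $B_{k+1}$ has Fitting height $k+1$ and a unique minimal normal subgroup.

In the end we obtain $B_{m+1}\wr C_p\in\V_r$. By Lemma~\ref{l-shift}, $B_{m+1}\in\V_{r-1}$. Since $h(B_{m+1})=m+1$, this contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-gen}]
Let $G\in\V_r$. Its composition factors belong to $\V_r$, so the non-abelian ones have $r$-bounded order by Theorem~\ref{t-simple}. By a theorem of Khukhro and Shumyatsky \cite{khu-shu15}, the nonsoluble length of $G$ is at most the maximum Fitting height of its soluble subgroups, which is $r$-bounded by Theorem~\ref{t-sol}. Thus $G$ has a normal series of $r$-bounded length in which each factor is either soluble or a direct product of non-abelian simple groups. The soluble factors have $r$-bounded Fitting height, again by Theorem~\ref{t-sol}.
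\end{proof}

\end{document}
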